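\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ck}{\mathcal{C}^{\kappa}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\oc}{o_{\P|\cE}}
\newcommand{\Oc}{O_{\P|\cE}}
\newcommand{\cv}{\xrightarrow[n\to\infty]{\cL\,|\,Y\in\cE}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Constrained maximum likelihood estimation for Mat\'ern processes:\\ arbitrary dense designs, all dimensions and noisy observations}
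\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fixed-domain asymptotics of likelihood estimators for a Mat\'ern Gaussian process that is known to satisfy inequality constraints. Bachoc, Lagnoux and L\'opez-Lopera proved that the constrained maximum likelihood estimator of the microergodic parameter is asymptotically Gaussian, given the constraints. Their theorem needs exact observations, dimension at most three, excess smoothness and specific designs. We remove these four restrictions. Our central limit theorem holds in every dimension, for every dense design, with or without observation noise, and for every known smoothness at which the constraints make sense. The constraint set can be any set of positive probability with negligible boundary, and the condition on the boundary cannot be dropped. The main tool is a bound on the Fisher information that is valid for all dense designs, so that the result appears to be new without constraints as well. Finally, we treat prediction with estimated parameters, and we find the order of the difference between the constrained and unconstrained estimators at a fixed correlation length.
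\end{abstract}

\section{Introduction}\label{sec:intro}

Gaussian process models are a standard tool for reconstructing a function from finitely many measurements, in spatial statistics as in computer experiments \cite{Stein}. Their covariance function is usually selected in a parametric family by maximum likelihood. The most common family is that of Mat\'ern, with variance $\sigma^2$, correlation length $\rho$ and smoothness $\nu$.

We work under fixed-domain asymptotics, where the observation points fill a bounded subset of $\R^d$. For $d\leqslant3$ and known $\nu$, only the microergodic parameter $\sigma^2/\rho^{2\nu}$ can be estimated consistently \cite{Zhang}. With exact observations, its maximum likelihood estimator (MLE) is asymptotically Gaussian at rate $\sqrt n$ \cite{Ying,DZM,WL,KS}. The correlation length becomes microergodic for $d\geqslant5$ \cite{Anderes} and for $d=4$ \cite{Pillai}. Observation noise slows down the convergence. This was shown in \cite{CSY} for the exponential model on a one-dimensional grid, and in \cite{TZB} for $d\leqslant3$, with $\rho$ fixed and under assumptions on the eigenvalues of the covariance matrix.

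The unconstrained theory has progressed recently. Simas and Wallin \cite{SW} estimate the smoothness as well, on regular grids. Qaqish and coauthors, as reported in \cite{Cas1,Cas2}, obtain the asymptotic normality of the joint MLE for a class of scattered noisy designs. Castruccio \cite{Cas2} proves the efficiency of the MLE for a large class of models. For the Mat\'ern model with known $\nu$, exact observations and $d\leqslant3$, his result holds for any design. In general it requires that the normalized Fisher information be nondegenerate and that the likelihood have no distant near-maximizers. These properties are verified for well-spread designs, such as grids, jittered grids and, for $d\leqslant4$, independent uniform points.

In many applications, the unknown function is known to be bounded, monotonic or convex. These are constraints on its derivatives of order $\kappa=0$, $1$ and $2$. The constrained maximum likelihood estimator (cMLE) of \cite{LBDR} maximizes the density of the observations given the constraints. To our knowledge, its asymptotic distribution has been studied only by Bachoc, Lagnoux and L\'opez-Lopera \cite{BLL}. Their Theorem 4.4 concerns exact observations, $d\leqslant3$, and the joint estimation of $\sigma^2$ and $\rho$. It states that, given the constraints, the cMLE of $\sigma^2/\rho^{2\nu}$ has the unconditional limit of the MLE. It requires either $d=1$, $\nu>\kappa+1$ and a fill distance $o(n^{-1/2})$, or $\nu>\kappa+2$ and a design containing a fine simplicial cover ($\kappa=0$) or a regular grid of about $n$ points ($\kappa=1,2$). This leaves out the exponential model and, in the plane, the bounded Mat\'ern $3/2$ and monotonic Mat\'ern $5/2$ processes. The noisy case is left open in \cite[Section 6.3]{BLL}, both for the MLE and for the cMLE.

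The purpose of this paper is to prove the conditional asymptotic normality of both estimators for all $d\geqslant1$, all $\nu>\kappa$ and all dense designs, with exact or noisy observations. The range of $\nu$ is the largest possible, since the paths are not $\kappa$ times continuously differentiable when $\nu\leqslant\kappa$. All convex constraint sets with nonempty interior are covered. Without constraints, we obtain that the two properties required in \cite{Cas2} hold for the Mat\'ern model with known $\nu$ on every dense design, however clustered.

The proof has three ingredients. First, the Kriging error is shown to be small uniformly in the covariance parameters. This step adds a chaining argument to the classical comparison of linear predictors under comparable spectral densities \cite{Stein}, and it replaces the interpolation bounds of \cite{BLL}. Second, the Fisher information is compared with the number of dyadic cubes that contain enough observation points, in the spirit of the adaptive partitions of Birman and Solomyak \cite{BS}. Third, the central limit theorem for the score is mixing in the sense of R\'enyi \cite{Renyi}, so it is unaffected by conditioning. The idea of treating the constrained likelihood as a perturbation of the usual one comes from \cite{LBDR,BLL}.

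Section \ref{sec:framework} presents the constraints and the two likelihoods. Section \ref{sec:main} contains the main results and Section \ref{sec:ext} two extensions. We conclude in Section \ref{sec:ccl}. The proofs are in the appendix.

\section{Gaussian processes under inequality constraints}\label{sec:framework}

\subsection{Framework}

Let $d\geqslant1$, let $\nu>0$ be known and let $s=\nu+d/2$. We consider a centered Gaussian process $Y$ on $[0,1]^d$ with the stationary Mat\'ern covariance
\[
k_\theta(x)=\frac{\sigma^2}{\Gamma(\nu)2^{\nu-1}}\Big(\frac{|x|}{\rho}\Big)^{\nu}K_\nu\Big(\frac{|x|}{\rho}\Big)
=\int_{\R^d}e^{\mathrm i\omega^\top x}f_\theta(\omega)\,d\omega,
\qquad
f_\theta(\omega)=\frac{\Gamma(s)}{\pi^{d/2}\Gamma(\nu)}\,\frac{m}{(a+|\omega|^2)^{s}} .
\]
Here $K_\nu$ is the modified Bessel function of the second kind, $m=\sigma^2/\rho^{2\nu}$ is the microergodic parameter and $a=\rho^{-2}$. The observation points $x_1,\dots,x_n\in[0,1]^d$ form a triangular array, and we observe
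\[
y_i=Y(x_i)+\epsilon_i,\qquad i=1,\dots,n,
\]
where the $\epsilon_i$ are independent $\cN(0,\tau)$ variables, independent of $Y$. In the \emph{noisy case}, $\tau>0$ is unknown, $\theta=(m,a,\tau)$ and points may be repeated. In the \emph{exact case}, $\tau=0$ is known, the points are distinct, and the coordinate $\tau$ is to be deleted from all vectors and matrices. With $\Sigma_\theta=[k_\theta(x_i-x_j)]_{i,j}+\tau\Id$, the log-likelihood is
\[
\cL_n(\theta)=-\frac n2\ln(2\pi)-\frac12\ln\det\Sigma_\theta-\frac12y^\top\Sigma_\theta^{-1}y .
\]
We write $\P_\theta$ for the probability under $\theta$, $\theta_0=(m_0,a_0,\tau_0)$ for the true parameter, and $\P=\P_{\theta_0}$.

Fix an integer $\kappa$ with $0\leqslant\kappa<\nu$. Then $Y$ is a random element of the separable Banach space $\Ck=\Ck([0,1]^d)$. The constraints are described by a set $\cE$ satisfying the following condition.

\medskip\noindent\textbf{Condition-$\cE$.} The set $\cE$ is a Borel subset of $\Ck$ with $\P(Y\in\cE)>0$ and $\P(Y\in\partial\cE)=0$.

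\begin{lemma}\label{lem:convex}
Every convex Borel subset of $\Ck$ with nonempty interior satisfies Condition-$\cE$.
\end{lemma}

The lemma applies to the three sets of \cite{BLL}. These are $\cE_0=\{f\in\mathcal C^0:\ell_1\leqslant f\leqslant\ell_2\}$ with $-\infty\leqslant\ell_1<\ell_2\leqslant\infty$, the set $\cE_1\subset\mathcal C^1$ of coordinatewise nondecreasing functions, and the set $\cE_2\subset\mathcal C^2$ of convex functions.

The constrained log-likelihood is the logarithm of the density of $y$ given $\{Y\in\cE\}$:
\begin{equation}\label{eq:clik}
\cL_{n,c}(\theta)=\cL_n(\theta)+g(\theta)+b_n(\theta),\qquad
g(\theta)=-\ln\P_\theta(Y\in\cE),\qquad b_n(\theta)=\ln\P_\theta(Y\in\cE\,|\,y).
\end{equation}
Here $\P_\theta(\cdot\,|\,y)$ is given by the usual Gaussian conditioning formulas.

\subsection{Notation}

The letters $c$ and $C$ denote positive constants, whose values may change. They do not depend on $n$, on the running parameter $\theta$ or on the scale $k$ introduced below. We write $u_n\asymp v_n$ if $cv_n\leqslant u_n\leqslant Cv_n$ for large $n$. The symbols $\oc$, $\Oc$ and $\cv$ refer to the probability $\P(\cdot\,|\,Y\in\cE)$. As $\P(Y\in\cE)>0$, an $o_\P(1)$ is an $\oc(1)$ and an $O_\P(1)$ is an $\Oc(1)$. For matrices, $\|\cdot\|$ is the Frobenius norm, $\|\cdot\|_\op$ is the operator norm, and inequalities are between quadratic forms.

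\subsection{Condition on the observation points}

Our only assumption on the design is the one that defines fixed-domain asymptotics.

\medskip\noindent\textbf{Condition-Dense.} The fill distance $h_n=\sup_{x\in[0,1]^d}\min_{i\leqslant n}|x-x_i|$ goes to zero.

\section{Parameter estimation for the isotropic Mat\'ern model}\label{sec:main}

\subsection{Model and assumptions}

Let $\Theta$ be the set of $\theta$ such that $\sigma^2\in[\sigma_l^2,\sigma_u^2]$, $\rho\in[\rho_l,\rho_u]$ and, in the noisy case, $\tau\in[\tau_l,\tau_u]$. All bounds are positive and finite.

\medskip\noindent\textbf{Condition-$\Theta$.} If $d\geqslant4$, then $\theta_0$ is interior to $\Theta$. If $d\leqslant3$, then $\sigma_l^2<m_0\rho_1^{2\nu}<\sigma_u^2$ for some $\rho_1\in[\rho_l,\rho_u]$ and, in the noisy case, $\tau_l<\tau_0<\tau_u$.

\medskip
For $d\leqslant3$, this holds when $\theta_0$ is interior to $\Theta$, and also under the assumption of \cite[Section 4.2]{BLL}. It allows for a fixed and misspecified correlation length $\rho_l=\rho_u=\rho_1$. The MLE $\widehat\theta_n$ and the cMLE $\widehat\theta_{n,c}$ are any estimators with values in $\Theta$ that maximize $\cL_n$ and $\cL_{n,c}$, respectively, up to an error $1/n$.

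The part of $\theta$ that can be estimated consistently is
\[
\psi=(m,\tau)\quad\text{if }d\leqslant3,\qquad\qquad\psi=(m,a,\tau)\quad\text{if }d\geqslant4 .
\]
Let $\Sigma=\Sigma_{\theta_0}$ and let $\cI_n=[\frac12\tr(\Sigma^{-1}\partial_i\Sigma_{\theta_0}\Sigma^{-1}\partial_j\Sigma_{\theta_0})]_{i,j\in\{m,a,\tau\}}$ be the Fisher information matrix. Let $I_n$ be its block corresponding to $\psi$, and let $S_n=\nabla_\psi\cL_n(\theta_0)$. We call $N_n=2m_0^2(\cI_n)_{mm}$ the effective sample size. In the exact case, $N_n=n$.

For $k\geqslant0$, partition $[0,1]^d$ into $2^{dk}$ dyadic cubes of side $2^{-k}$. Let $n_Q$ be the number of indices $i$ with $x_i\in Q$. We say that a cube $Q$ of side $2^{-k}$ is \emph{heavy} if
\[
n_Q\geqslant1\qquad\text{and}\qquad n_Q\,4^{-\nu k}\geqslant\tau_0 .
\]
This means that the noise, averaged over $Q$, does not hide the fluctuations of $Y$ at the scale of $Q$. Let $G_k=G_{n,k}$ be the number of heavy cubes of side $2^{-k}$, and let $J_n=\sum_{k\geqslant0}16^{-k}G_k$.

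\begin{proposition}\label{prop:fisher}
Assume that Condition-Dense holds.
\begin{itemize}
\item[(i)] We have $N_n\to\infty$, $(\cI_n)_{aa}\asymp J_n$ and $(\cI_n)_{\tau\tau}\sim n/(2\tau_0^2)$. The sequence $J_n$ is bounded if $d\leqslant3$ and goes to infinity if $d\geqslant4$.
\item[(ii)] For large $n$, we have $\cI_n\geqslant c\diag(\cI_n)$.
\item[(iii)] For $i\neq j$, we have $(\cI_n)_{ij}^2=o\big((\cI_n)_{ii}(\cI_n)_{jj}\big)$, except possibly when $\{i,j\}=\{m,a\}$ and $d\geqslant5$.
\end{itemize}
\end{proposition}

Point (ii) says that no dense design can confound the parameters.

\subsection{Asymptotic conditional distribution of the MLE}

\begin{theorem}\label{th:mle}
Assume that Condition-Dense and Condition-$\Theta$ hold. Then, for every Borel set $\cE\subset\Ck$ with $\P(Y\in\cE)>0$,
\[
I_n^{1/2}(\widehat\psi_n-\psi_0)=I_n^{-1/2}S_n+o_\P(1)\cv\cN(0,\Id).
\]
\end{theorem}

The choice $\cE=\Ck$ gives the unconditional result.

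\subsection{Asymptotic conditional distribution of the cMLE}

The following theorem is our main result.

\begin{theorem}\label{th:cmle}
Let $d\geqslant1$ and $\nu>\kappa$, and let the observations be exact or noisy. Assume that Condition-Dense, Condition-$\Theta$ and Condition-$\cE$ hold. Then
\[
I_n^{1/2}(\widehat\psi_{n,c}-\widehat\psi_n)=\oc(1)
\qquad\text{and}\qquad
I_n^{1/2}(\widehat\psi_{n,c}-\psi_0)\cv\cN(0,\Id).
\]
\end{theorem}

Proposition \ref{prop:fisher} makes the normalization explicit.

\begin{corollary}\label{cor:explicit}
Under the assumptions of Theorem \ref{th:cmle}, let $\widehat m$ and $\widehat\tau$ be the coordinates of either the MLE or the cMLE, and let $v_n=(I_n)_{mm}(I_n^{-1})_{mm}$.
\begin{itemize}
\item[(i)] We have $1\leqslant v_n\leqslant C$ for large $n$, $v_n\to1$ if $d\leqslant4$, and
\[
\sqrt{N_n/v_n}\,(\widehat m-m_0)\cv\cN(0,2m_0^2).
\]
\item[(ii)] In the noisy case, $\sqrt n(\widehat\tau-\tau_0)\cv\cN(0,2\tau_0^2)$, jointly with (i) and with independent limits.
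\item[(iii)] Suppose that $h_n=O(n^{-1/d})$. In the noisy case, $N_n\asymp n^{d/(2\nu+d)}$. In both cases, $J_n\asymp\ln n$ if $d=4$ and $J_n\asymp N_n^{1-4/d}$ if $d\geqslant5$. In the exact case with $d\geqslant5$, $\liminf v_n>1$.
\end{itemize}
\end{corollary}

In particular, for exact observations and $d\leqslant4$,
\[
\sqrt n\bigg(\frac{\widehat\sigma_{n,c}^2}{\widehat\rho_{n,c}^{2\nu}}-\frac{\sigma_0^2}{\rho_0^{2\nu}}\bigg)\cv\cN\bigg(0,2\Big(\frac{\sigma_0^2}{\rho_0^{2\nu}}\Big)^2\bigg).
\]
This is the conclusion of \cite[Theorem 4.4]{BLL}, without any of its additional assumptions on $\nu$ and on the design. By (iii), this expression of the variance does not extend to $d\geqslant5$.

Consider next the noisy exponential model ($d=1$, $\nu=1/2$) on a regular grid, with $\theta_0$ interior to $\Theta$. It is shown in \cite{CSY} that $n^{1/4}(\widehat m_n-m_0)$ has the unconditional limit $\cN(0,4\sqrt{2\tau_0}\,m_0^{3/2})$. Comparing with (i) for $\cE=\mathcal C^0$ identifies the limit of $N_n/\sqrt n$. Hence both the MLE and the cMLE satisfy
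\[
\big(n^{1/4}(\widehat m-m_0),\,n^{1/2}(\widehat\tau-\tau_0)\big)
\xrightarrow[n\to\infty]{\cL\,|\,Y\in\cE_0}
\cN\Big(0,\diag\big(4\sqrt{2\tau_0}\,m_0^{3/2},\,2\tau_0^2\big)\Big).
\]
This answers the two questions of \cite[Section 6.3]{BLL}.

Unlike Theorem \ref{th:mle}, Theorem \ref{th:cmle} does not extend to all sets of positive probability.

\begin{proposition}\label{prop:counter}
Consider the exact case with $d\leqslant3$ and $\rho_l=\rho_u=\rho_0$, under Condition-Dense and Condition-$\Theta$. There is a Borel set $\cE\subset\mathcal C^0$ such that $\inf_{\theta\in\Theta}\P_\theta(Y\in\cE)>0$ and $\limsup_n\P(\widehat m_{n,c}>m_0\,|\,Y\in\cE)<1/2$.
\end{proposition}

\section{Extensions}\label{sec:ext}

\subsection{Prediction with estimated parameters}

Prediction under constraints is studied in \cite[Section 6.1]{BLL} for fixed covariance parameters. The case of estimated parameters, considered without constraints in \cite{PY}, is proposed there as future work.

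Fix $x_0\in[0,1]^d$. In the exact case, assume that $x_0$ is never an observation point. Let $\widehat Y(x_0)$ and $\widehat\sigma(x_0)^2$ be the mean and variance of $Y(x_0)$ given $y$, under $\theta_0$. Let $\widehat Y_c(x_0)$ and $\widehat\sigma_c(x_0)^2$ be its mean and variance under $\P_\theta(\cdot\,|\,y,Y\in\cE)$, evaluated at $\theta=\widehat\theta_{n,c}$.

\begin{proposition}\label{prop:pred}
Under the assumptions of Theorem \ref{th:cmle},
\[
\frac{\widehat Y_c(x_0)-\widehat Y(x_0)}{\widehat\sigma(x_0)}=\oc(1)
\qquad\text{and}\qquad
\frac{\widehat\sigma_c(x_0)^2}{\widehat\sigma(x_0)^2}=1+\oc(1).
\]
\end{proposition}

\subsection{Distance between the two estimators}

For a fixed correlation length, the proofs of \cite{BLL} give $\widehat m_{n,c}-\widehat m_n=\oc(n^{-1/2})$. The difference is in fact of order at most $1/n$, and this order is attained.

\begin{proposition}\label{prop:second}
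Consider the exact case with $d\leqslant3$ and $\rho_l=\rho_u$, under Condition-Dense and Condition-$\Theta$, and let both estimators be exact maximizers. Let $\cE$ be a convex Borel set with nonempty interior, and view $g$ in \eqref{eq:clik} as a function of $m$. Then $n(\widehat m_{n,c}-\widehat m_n)=\Oc(1)$. If $g$ is differentiable at $m_0$, then
\[
n(\widehat m_{n,c}-\widehat m_n)=2m_0^2\,g'(m_0)+\oc(1).
\]
For $\cE_1$ and $\cE_2$, we have $g'=0$. For $\cE_0$ with $-\infty<\ell_1<0<\ell_2<\infty$, we have $n(\widehat m_{n,c}-\widehat m_n)\geqslant c$ with conditional probability going to one.
\end{proposition}

\section{Concluding remarks}\label{sec:ccl}

For the Mat\'ern model with known smoothness, the density of the design is enough for the asymptotic normality of the MLE and of the cMLE. The constraints have no first-order effect, whatever the dimension and whether or not there is noise. The design enters only through the Fisher information.

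We have not treated an unknown smoothness, for which the spectral densities of the model are no longer comparable. The unconstrained results of \cite{SW,Cas2} on well-spread designs are a natural starting point for that problem. We have also left aside the Wendland model and the discretization of the constraints that is needed to compute the cMLE.

\appendix

\section{Additional notation and intermediate results}\label{app:A}

Condition-Dense is assumed from now on, and $n$ is large. We fix a compact box $\bar\Theta$ in the coordinates $(m,a,\tau)$, with positive bounds, whose interior contains $\Theta$ and $\theta_0$. We write $f_0=f_{\theta_0}$. Since $\partial_a\ln f_\theta=-s/(a+|\omega|^2)$, we have, for $\theta,\theta'\in\bar\Theta$,
\begin{equation}\label{eq:ratio}
c\leqslant\frac{f_\theta}{f_{\theta'}}\leqslant C,\qquad
\Big|\frac{f_\theta}{f_{\theta'}}-1\Big|\leqslant C|m-m'|+\frac{C|a-a'|}{a_0+|\omega|^2}.
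\end{equation}
The vector $\xi=\Sigma^{-1/2}y$ is standard Gaussian. For a symmetric matrix $H$, let $q(H)=\xi^\top H\xi-\tr H$. This variable is centered with variance $2\|H\|^2$. We often use that $-P\leqslant H\leqslant P$ implies $\|H\|\leqslant\|P\|$, as is seen in an eigenbasis of $H$. Standard deviations are denoted by $\sd$.

\begin{lemma}\label{lem:chain}
Let $X$ be a centered process with continuous paths on a subset of $\R^p$ of diameter at most $C_0$. Assume that $X$ is Gaussian or of the form $X(u)=q(H_u)$. Assume also that $\sd X(u)\leqslant\delta\leqslant C_0$ and $\sd(X(u)-X(u'))\leqslant C_0|u-u'|^\gamma$, with $\gamma>0$. Then $\E\sup|X|\leqslant C\sqrt\delta$, where $C$ depends only on $C_0$, $\gamma$ and $p$.
\end{lemma}

\begin{proof}
In both cases, the subexponential Orlicz norm of an increment is at most a universal constant times its standard deviation. For the corresponding semimetric, the diameter is at most $C\delta$ and the covering number at radius $\varepsilon$ is at most $1+C\varepsilon^{-p/\gamma}$. The entropy bound \cite[Corollary 2.2.5]{VW} gives $\E\sup|X|\leqslant\delta+C\int_0^{C\delta}\ln(2+C\varepsilon^{-p/\gamma})\,d\varepsilon\leqslant C\sqrt\delta$.
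\end{proof}

Fix $0<\gamma<\min(1,\nu-\kappa)$. As $\int|\omega|^{2\kappa+2\gamma}f_0<\infty$, we have
\begin{equation}\label{eq:holder}
\sd_\theta\big(\partial^\alpha Y(x)-\partial^\alpha Y(x')\big)\leqslant C|x-x'|^\gamma,\qquad|\alpha|\leqslant\kappa,\quad\theta\in\bar\Theta .
\end{equation}
By Kolmogorov's criterion, the laws of $Y$ for $\theta\in\bar\Theta$ are tight in $\Ck$. Their finite-dimensional marginals are continuous in $\theta$, so the laws are weakly continuous in $\theta$. Each law has full support in $\Ck$, because its reproducing kernel Hilbert space (RKHS) contains the restrictions of all smooth compactly supported functions.

\begin{proof}[Proof of Lemma \ref{lem:convex}]
Write $Y=\sum_j\zeta_j\phi_j$, where $(\phi_j)$ is an orthonormal basis of the RKHS and the $\zeta_j$ are independent standard Gaussian variables. Let $F_p=Y+\mathrm{span}(\phi_1,\dots,\phi_p)$. This affine space depends only on $(\zeta_j)_{j>p}$. By density, it meets the interior of $\cE$ for some $p$. When it does, $F_p\cap\partial\cE$ is the boundary in $F_p$ of the convex set $F_p\cap\cE$, and so has Lebesgue measure zero. We conclude by conditioning on $(\zeta_j)_{j>p}$ and taking the union over $p$.
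\end{proof}

\begin{lemma}\label{lem:g}
Under Condition-$\cE$, the function $g$ is bounded on $\bar\Theta$. If $\theta_n,\theta_n'\in\bar\Theta$ satisfy $\psi_n\to\psi_0$ and $|\theta_n-\theta_n'|\to0$, then $g(\theta_n)-g(\theta'_n)\to0$.
\end{lemma}

\begin{proof}
The interior of $\cE$ is nonempty. Its probability is thus positive and lower semicontinuous in $\theta$, hence bounded below on $\bar\Theta$. For the second claim, by compactness, it suffices to show that $g$ is continuous at each $\theta$ with $\psi=\psi_0$. This follows from the portmanteau theorem if $\P_\theta(Y\in\partial\cE)=0$. For $d\geqslant4$, we have $\theta=\theta_0$. For $d\leqslant3$, two Mat\'ern laws on $[0,1]^d$ with the same $\nu$ and the same $m$ are equivalent \cite[Theorem 2]{Zhang}.
\end{proof}

\begin{lemma}\label{lem:post}
Under Condition-$\cE$, we have $\sup_{\theta\in\bar\Theta}\P_\theta(Y\notin\cE\,|\,y)=\oc(1)$. Hence $\sup_{\bar\Theta}|b_n|=\oc(1)$.
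\end{lemma}

\begin{proof}
\textbf{1)} Let $\mathcal V$ be the linear span of the $\epsilon_i$ and of the $\partial^\alpha Y(x)$, with $|\alpha|\leqslant\kappa$ and $x\in[0,1]^d$. For $U\in\mathcal V$, we have $\Var_\theta U=\int|\widehat U|^2f_\theta+\tau|\lambda_U|^2$, for a function $\widehat U$ and a vector $\lambda_U$ that are linear in $U$ and free of $\theta$. By \eqref{eq:ratio}, the norms $\sd_\theta$ are uniformly equivalent to $\sd=\sd_{\theta_0}$, and
\[
|\Cov_\theta(U,V)-\Cov_{\theta'}(U,V)|\leqslant C|\theta-\theta'|\sd(U)\sd(V).
\]
Let $e_\theta(U)=U-\E_\theta[U|y]$. It minimizes $\sd_\theta$ on $U+\mathrm{span}(y_1,\dots,y_n)$, so that
\begin{equation}\label{eq:err}
\sd e_\theta(U)\leqslant C\sd e_{\theta_0}(U)\leqslant C\sd U .
\end{equation}
The variable $V=e_\theta(U)-e_{\theta'}(U)$ is a linear combination of the $y_i$. It is thus orthogonal to $e_\theta(U)$ under $\theta$, and to $e_{\theta'}(U)$ under $\theta'$. This gives
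\begin{equation}\label{eq:identity}
\Var_\theta V=\Cov_{\theta'}\big(V,e_{\theta'}(U)\big)-\Cov_\theta\big(V,e_{\theta'}(U)\big),
\end{equation}
and therefore
\begin{equation}\label{eq:lip}
\sd\big(e_\theta(U)-e_{\theta'}(U)\big)\leqslant C|\theta-\theta'|\sd e_{\theta_0}(U).
\end{equation}

\textbf{2)} We claim that $\sup_x\sd e_{\theta_0}(\partial^\alpha Y(x))\to0$ for $|\alpha|\leqslant\kappa$. For fixed $x$ and $r>0$, the number of observation points within distance $r$ of $x$ goes to infinity. The average of the corresponding $y_i$ predicts $Y(x)$ with standard error at most $Cr^\gamma+o(1)$. Hence $\sd e_{\theta_0}(Y(x))\to0$. The same holds for $\partial^\alpha Y(x)$, which is a mean square limit of finite differences, because $e_{\theta_0}$ is a contraction. The convergence is uniform in $x$ by \eqref{eq:holder}.

\textbf{3)} Let $\mu_\theta=\E_\theta[Y|y]$. We apply Lemma \ref{lem:chain} to the Gaussian process
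\[
(\theta,x)\mapsto e_\theta(\partial^\alpha Y(x))=\partial^\alpha(Y-\mu_\theta)(x).
\]
By \eqref{eq:holder}, \eqref{eq:err}, \eqref{eq:lip} and step 2, we obtain
\[
\eta_n:=\sup_{\theta'\in\bar\Theta}\E_{\theta'}\Big[\sup_{\theta\in\bar\Theta}\|Y-\mu_\theta\|_{\Ck}\Big]\longrightarrow0 .
\]
The conditional law of $Y$ given $y$ under $\theta$ is the translate by $\mu_\theta$ of the $\P_\theta$-law of $Y-\mu_\theta$. Let $r(Y)$ be the distance from the realized path to the complement of $\cE$. Markov's inequality gives
\[
\sup_{\theta\in\bar\Theta}\P_\theta(Y\notin\cE\,|\,y)\leqslant\frac{\sup_{\theta}\|Y-\mu_\theta\|_{\Ck}+\eta_n}{r(Y)} .
\]
The numerator is an $o_\P(1)$. The denominator is free of $n$, and is almost surely positive on $\{Y\in\cE\}$ by Condition-$\cE$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $H_n$ be symmetric with $\|H_n\|=1$ and $\|H_n\|_\op\to0$. Then $q(H_n)\cv\cN(0,2)$ for every Borel set $\cE$ with $\P(Y\in\cE)>0$.
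\end{lemma}

\begin{proof}
The indicator of $\{Y\in\cE\}$ is an $L^1$ limit of bounded functions of finitely many values of $Y$. Let $F$ be such a function of $U=(Y(z_1),\dots,Y(z_p))$. It suffices to show that $\E[e^{\mathrm itq(H_n)}F]\to e^{-t^2}\E F$ for all $t\in\R$.

Let $\Pi$ be the orthogonal projection onto the range of $\Cov(\xi,U)$, which has rank at most $p$. Let $H_n'=(\Id-\Pi)H_n(\Id-\Pi)$. Then $q(H_n')$ is independent of $U$, and $\|H_n-H_n'\|\leqslant2\sqrt p\,\|H_n\|_\op\to0$. So $q(H_n)-q(H'_n)\to0$ in $L^2$. Finally, $q(H_n')$ converges to $\cN(0,2)$, by diagonalization and Lyapunov's theorem.
\end{proof}

\section{Proofs for Section \ref{sec:main} -- Fisher information}\label{app:B}

To $v\in\R^n$ we associate $\lambda=\Sigma^{-1/2}v$ and $\widehat\lambda(\omega)=\sum_i\lambda_ie^{\mathrm i\omega^\top x_i}$. Then
\begin{equation}\label{eq:v}
|v|^2=\int|\widehat\lambda|^2f_0+\tau_0|\lambda|^2 .
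\end{equation}
For a bounded even function $\varphi$, let $[\varphi]$ be the symmetric matrix defined by $v^\top[\varphi]v=\int\varphi|\widehat\lambda|^2f_0$. The map $\varphi\mapsto[\varphi]$ is linear and increasing. We set
\[
A=[1],\qquad B=\big[(a_0+|\omega|^2)^{-1}\big],\qquad A_0=[\mathbf 1_{|\omega|\leqslant1}],\qquad A_k=[\mathbf 1_{2^{k-1}<|\omega|\leqslant2^k}]\quad(k\geqslant1).
\]
Then $0\leqslant A_k\leqslant A\leqslant\Id$ and $\Id-A=\tau_0\Sigma^{-1}$. The matrix $2\cI_n$ is the Gram matrix of $A/m_0$, $-sB$ and $(\Id-A)/\tau_0$ for the Frobenius product. In particular, $N_n=\|A\|^2$.

For a dyadic cube $Q$ of side $2^{-k}$, let $w_Q=\min(1,n_Q4^{-\nu k}/\tau_0)$ in the noisy case and $w_Q=\mathbf 1_{n_Q\geqslant1}$ in the exact case. Let $T_k$ be the sum of these weights over the cubes of side $2^{-k}$. For large $n$, $T_0=G_0=1$. The parent of a heavy cube is heavy. The children of a cube $Q$ that is not heavy have total weight $4^{-\nu}w_Q$, so that $T_{k+1}\leqslant4^{-\nu}T_k+2^dG_k$. Hence
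\begin{equation}\label{eq:GT}
G_{k+1}\leqslant2^dG_k,\qquad T_k\leqslant C\sum_{j\leqslant k}4^{-\nu(k-j)}G_j .
\end{equation}

\begin{lemma}\label{lem:scale}
Let $k\geqslant0$. We have $\tr A_k\leqslant CT_k$. Moreover, there is a subspace $W_k\subset\R^n$ of dimension at least $2^{-d}G_k$ on which $v^\top Av\geqslant c|v|^2$ and $v^\top Bv\geqslant c\,4^{-k}|v|^2$.
\end{lemma}

\begin{proof}
Let $r=2^{-k}$, and let $\|\cdot\|_{H^p}$ be the Sobolev norm on $\R^d$. For a smooth compactly supported function $h$, Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:dual}
\Big(\sum_i\lambda_ih(x_i)\Big)^2\leqslant C\min\Big(\|h\|_{H^s}^2\,v^\top Av,\ \|h\|_{H^{s+1}}^2\,v^\top Bv\Big).
\end{equation}

\textbf{1)} Let $\chi$ be a smooth even probability density supported in the unit ball. Its characteristic function $\widehat\chi$ is at least $\cos1$ on the unit ball. So $f_0(\omega)\leqslant Cr^{2s}\widehat\chi(r\omega)^2$ on the frequency band that defines $A_k$. Let $\chi_z=(\chi((x_i-z)/r))_{i\leqslant n}$. By Plancherel's identity, $v^\top A_kv\leqslant Cr^{2\nu-d}\int(\lambda^\top\chi_z)^2dz$. Summing over an orthonormal basis yields
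\[
\tr A_k\leqslant Cr^{-d}\int_{\R^d}r^{2\nu}\chi_z^\top\Sigma^{-1}\chi_z\,dz .
\]
We have $\chi_z^\top\Sigma^{-1}\chi_z=\sup_{|v|=1}(\lambda^\top\chi_z)^2\leqslant Cr^{d-2s}=Cr^{-2\nu}$ by \eqref{eq:dual}. This quantity vanishes if the ball of center $z$ and radius $r$ contains no observation point. In the noisy case, it is also at most $|\chi_z|^2/\tau_0$. So the integrand is at most $C\sum_Qw_Q$, where the sum is over the cubes of side $r$ that meet this ball. Integrating over $z$ gives $\tr A_k\leqslant CT_k$.

\textbf{2)} Select at least $2^{-d}G_k$ heavy cubes of side $r$ whose centers $z_Q$ lie in a single translate of $2r\mathbb Z^d$. For a vector $t=(t_Q)$ indexed by these cubes, let $\lambda_i=t_Q/n_Q$ if $x_i$ is in a selected cube $Q$, and $\lambda_i=0$ otherwise. Let $W_k$ be the space of the corresponding vectors $v=\Sigma^{1/2}\lambda$. As the cubes are heavy,
\begin{equation}\label{eq:noise}
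\tau_0|\lambda|^2=\sum_Q\tau_0t_Q^2/n_Q\leqslant r^{2\nu}|t|^2 .
\end{equation}
Let $\chi_1$ be smooth, equal to one on $[-1/2,1/2]^d$ and supported in $(-1,1)^d$. Let $h=\sum_Qt_Q\chi_1((\cdot-z_Q)/r)$. The terms have disjoint supports. Hence $\sum_i\lambda_ih(x_i)=|t|^2$, and $\|h\|^2_{H^p}\leqslant Cr^{d-2p}|t|^2$ for each integer $p\geqslant0$. The last bound extends to real $p\geqslant0$ by H\"older's inequality. Thus \eqref{eq:dual} gives
\begin{equation}\label{eq:lower}
v^\top Av\geqslant cr^{2\nu}|t|^2,\qquad v^\top Bv\geqslant cr^{2\nu+2}|t|^2 .
\end{equation}
From \eqref{eq:v}, \eqref{eq:noise} and \eqref{eq:lower}, we get $|v|^2\leqslant Cv^\top Av$.

\textbf{3)} For $|\omega|>1/r$, we have $f_0(\omega)\leqslant Cr^{2s}(1+|r\omega|^2)^{-s}$. The right-hand side is the spectral density of a Mat\'ern covariance that is bounded by $Cr^{2\nu}e^{-c|x|/r}$. Therefore
\[
\int_{|\omega|>1/r}|\widehat\lambda|^2f_0\leqslant Cr^{2\nu}\sum_{Q,Q'}|t_Qt_{Q'}|\,e^{-c|z_Q-z_{Q'}|/r}\leqslant Cr^{2\nu}|t|^2 .
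\]
The integral over $|\omega|\leqslant1/r$ is at most $(a_0+r^{-2})v^\top Bv$. With \eqref{eq:v}, \eqref{eq:noise} and \eqref{eq:lower}, we get $|v|^2\leqslant Cr^{-2}v^\top Bv$.
\end{proof}

\begin{lemma}\label{lem:size}
\begin{itemize}
\item[(i)] We have $\|A\|^2\geqslant c\max_kG_k\to\infty$, $\|B\|^2\asymp J_n$ and $\|B\|=o(\|A\|)$. Moreover $1\leqslant J_n\leqslant C$ if $d\leqslant3$, and $J_n\to\infty$ if $d\geqslant4$.
\item[(ii)] We have $\tr B=o(\|A\|)$ if $d\leqslant3$, and $\tr B=O(\|A\|)$ if $d=4$.
\item[(iii)] In the noisy case, $\|\Id-A\|^2\sim n$, $\tr A=o(\sqrt n\|A\|)$ and $\tr B=o(\sqrt n\|B\|)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{1)} We have $G_k\leqslant2^{dk}$. For fixed $k$, equality holds for large $n$ by Condition-Dense. This gives the claims on $\max_kG_k$ and on $J_n$. By Lemma \ref{lem:scale} and the min-max principle, $A$ has at least $2^{-d}G_k$ eigenvalues above $c$. So $\|A\|^2\geqslant cG_k$.

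Let $J(K)=\sum_{k\leqslant K}16^{-k}G_k$. Suppose that a symmetric matrix $H$ satisfies $v^\top Hv\geqslant c4^{-k}|v|^2$ on $W_k$ for all $k\leqslant K$. If $\varrho_j$ are its eigenvalues, the min-max principle gives
\begin{equation}\label{eq:count}
J(K)\leqslant2^d\sum_j\sum_{k\geqslant0}16^{-k}\mathbf 1_{\varrho_j\geqslant c4^{-k}}\leqslant C\|H\|^2 .
\end{equation}
In particular $J_n\leqslant C\|B\|^2$. Conversely, $0\leqslant B\leqslant C\sum_{k\leqslant K}4^{-k}A_k+4^{-K}A$. Using $\tr(A_jA_k)\leqslant\tr A_j\leqslant CT_j$ for $j\leqslant k$, and then \eqref{eq:GT}, we get
\[
\Big\|\sum_{k\leqslant K}4^{-k}A_k\Big\|^2\leqslant C\sum_{j\leqslant K}16^{-j}T_j\leqslant CJ(K).
\]
Hence, for all $K\geqslant0$,
\begin{equation}\label{eq:Bup}
\|B\|\leqslant CJ(K)^{1/2}+4^{-K}\|A\| .
\end{equation}
Letting $K\to\infty$ gives $\|B\|^2\leqslant CJ_n$. For fixed $K$, $J(K)$ is bounded in $n$, which gives $\|B\|=o(\|A\|)$.

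\textbf{2)} We have $\tr B\leqslant C\sum_k4^{-k}T_k$. By \eqref{eq:GT} and (i), $T_k\leqslant C\min(2^{dk},\|A\|^2)$. The sum is thus $O(\|A\|^{2/3})$ if $d\leqslant3$ and $O(\|A\|)$ if $d=4$.

\textbf{3)} In the noisy case, we also have $T_k\leqslant n4^{-\nu k}/\tau_0$. Combining this with each of the two previous bounds on $T_k$ gives
\[
\sum_kT_k\leqslant Cn^{d/(2s)}\qquad\text{and}\qquad\sum_kT_k\leqslant C\|A\|^2\ln n .
\]
Now $\tr A\leqslant C\sum_kT_k$ and $d<2s$. The first bound gives $\tr A=o(n)$, so $\|\Id-A\|^2\sim n$. The geometric mean of the two bounds gives $\tr A=o(\sqrt n\|A\|)$. Finally,
\[
\tr B\leqslant C\Big(\sum_k16^{-k}T_k\Big)^{1/2}\Big(\sum_kT_k\Big)^{1/2}\leqslant C\|B\|\,n^{d/(4s)}.\qedhere
\]
\end{proof}

The next lemma is the key step. It rests on the doubling property $G_{k+1}\leqslant2^dG_k$, which prevents the information on $a$ from concentrating at a single scale.

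\begin{lemma}\label{lem:nondeg}
Fix $0<c_0<C_0$. For large $n$, for all symmetric $B'$ with $c_0B\leqslant B'\leqslant C_0B$ and all $\beta\in\R^3$, with $\beta_3=0$ in the exact case,
\[
\|\beta_1A+\beta_2B'+\beta_3(\Id-A)\|\geqslant c\big(|\beta_1|\,\|A\|+|\beta_2|\,\|B\|+|\beta_3|\sqrt n\big).
\]
\end{lemma}

\begin{proof}
Let $F=\beta_1A+\beta_3(\Id-A)$ and $\varepsilon=\max(|\beta_1|,|\beta_3|)$, so that $\|F\|_\op\leqslant\varepsilon$. We have $0\leqslant\tr(A(\Id-A))\leqslant\tr A$ and $\|A\|^2\leqslant n$. By Lemma \ref{lem:size} (iii), for large $n$,
\begin{equation}\label{eq:F}
\|F\|^2\geqslant\tfrac12\big(\beta_1^2\|A\|^2+\beta_3^2n\big)\geqslant\tfrac12\varepsilon^2\|A\|^2 .
\end{equation}
The cases $\beta_2=0$ and $\varepsilon=0$ are now clear, so we may take $\beta_2=1$ and $\varepsilon>0$. By the triangle inequality and \eqref{eq:F}, it suffices to show that $\|B'\|\leqslant C\|B'+F\|$. Choose $c_1>0$ such that $v^\top B'v\geqslant2c_14^{-k}|v|^2$ on $W_k$ for all $k$.

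If $\varepsilon>c_1$, then \eqref{eq:F} and $\|B\|=o(\|A\|)$ give $\|F\|\geqslant2\|B'\|$ for large $n$, and the claim follows.

If $\varepsilon\leqslant c_1$, let $K\geqslant0$ be the largest integer with $c_14^{-K}\geqslant\varepsilon$. For $k\leqslant K$, we have $v^\top(B'+F)v\geqslant c_14^{-k}|v|^2$ on $W_k$. So $J(K)\leqslant C\|B'+F\|^2$ by \eqref{eq:count}. For an integer $L\geqslant1$, the doubling property gives $J(K+L)\leqslant C_LJ(K)$. We apply \eqref{eq:Bup} at level $K+L$, and use $4^{-K}<4\varepsilon/c_1$ and \eqref{eq:F}:
\[
\|B'\|\leqslant C_L'\|B'+F\|+C4^{-L}\|F\|\leqslant(C_L'+C)\|B'+F\|+C4^{-L}\|B'\| .
\]
Here $C$ does not depend on $L$. We conclude by fixing $L$ such that $C4^{-L}\leqslant1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fisher}]
Point (i) is contained in Lemma \ref{lem:size}, and (ii) is Lemma \ref{lem:nondeg} with $B'=B$. Point (iii) follows from Lemma \ref{lem:size}, since $\tr(A(\Id-A))$ lies in $[0,\tr A]$, while $\tr(AB)$ and $\tr((\Id-A)B)$ lie in $[0,\tr B]$.
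\end{proof}

\section{Proofs for Section \ref{sec:main} -- Asymptotic distributions}\label{app:C}

For $\theta\in\bar\Theta$, we introduce the rescaled parameter and the quadratic function
\[
u(\theta)=\big(\|A\|(m-m_0),\ \|B\|(a-a_0),\ \sqrt n(\tau-\tau_0)\big),\qquad
\Lambda_n(\psi)=(\psi-\psi_0)^\top S_n-\tfrac12(\psi-\psi_0)^\top I_n(\psi-\psi_0).
\]
For $d\leqslant3$, the second coordinate of $u(\theta)$ is bounded on $\bar\Theta$. For all $d$, a bound on $u(\theta)$ forces $\psi\to\psi_0$.

\begin{lemma}\label{lem:lik}
\begin{itemize}
\item[(i)] There are variables $Z_n=O_\P(1)$ such that, for all $\theta\in\bar\Theta$ and with $u=u(\theta)$,
\[
-Z_n(1+|u|)^{3/2}-C|u|^2\leqslant\cL_n(\theta)-\cL_n(\theta_0)\leqslant Z_n(1+|u|)^{3/2}-c|u|^2 .
\]
\item[(ii)] Let $t>0$ and $\delta_n\to0$. Uniformly over $\theta,\theta'\in\bar\Theta$ with $|u(\theta)|\leqslant t$, $|u(\theta')|\leqslant t$ and $|\theta-\theta'|\leqslant\delta_n$,
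\[
\cL_n(\theta)-\cL_n(\theta')=\Lambda_n(\psi)-\Lambda_n(\psi')+o_\P(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{1)} Let $M_\theta=\Sigma^{-1/2}\Sigma_\theta\Sigma^{-1/2}-\Id$ and $\widetilde M_\theta=\Id-(\Id+M_\theta)^{-1}$. By \eqref{eq:ratio}, $c\,\Id\leqslant\Id+M_\theta\leqslant C\,\Id$. With $\phi(x)=\ln(1+x)-x/(1+x)$, we have
\begin{equation}\label{eq:lr}
\cL_n(\theta)-\cL_n(\theta_0)=\tfrac12q(\widetilde M_\theta)-\tfrac12\tr\phi(M_\theta),
\qquad c\|M_\theta\|^2\leqslant\tr\phi(M_\theta)\leqslant C\|M_\theta\|^2 .
\end{equation}
The partial derivatives of $M_\theta$ are
\begin{equation}\label{eq:der}
\partial_mM_\theta=\Big[\frac{f_\theta}{mf_0}\Big],\qquad
\partial_aM_\theta=-s\Big[\frac{f_\theta}{(a+|\omega|^2)f_0}\Big],\qquad
\partial_\tau M_\theta=\frac{\Id-A}{\tau_0}.
\end{equation}
Moving $m$ and $\tau$ first, and then $a$, we obtain
\begin{equation}\label{eq:M}
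M_\theta=\frac{m-m_0}{m_0}A+\frac{\tau-\tau_0}{\tau_0}(\Id-A)-(a-a_0)B_\theta,\qquad cB\leqslant B_\theta\leqslant CB .
\end{equation}
Lemma \ref{lem:nondeg} gives $\|M_\theta\|\geqslant c|u(\theta)|$ on the whole of $\bar\Theta$. Let $\Delta=M_\theta-M_{\theta'}$. We have
\begin{equation}\label{eq:res}
\widetilde M_\theta-\widetilde M_{\theta'}=(\Id-\widetilde M_{\theta'})\,\Delta\,(\Id-\widetilde M_\theta).
\end{equation}
By \eqref{eq:der}, $\|\Delta\|_\op\leqslant C|\theta-\theta'|$ and $\|\widetilde M_\theta-\widetilde M_{\theta'}\|\leqslant C\|\Delta\|\leqslant C|u(\theta)-u(\theta')|$. After rescaling by $2^j$, Lemma \ref{lem:chain} gives $\E\sup_{|u(\theta)|\leqslant2^j}|q(\widetilde M_\theta)|\leqslant C2^j$. Summing over $j\geqslant0$ shows that $Z_n=\sup_\theta|q(\widetilde M_\theta)|/(1+|u(\theta)|)^{3/2}$ has bounded expectation. This proves (i).

\textbf{2)} We turn to (ii). All the bounds below are uniform over the pairs $(\theta,\theta')$ of the statement. Let $H_\theta=\sum_i(\psi-\psi_0)_i\,\partial_iM_{\theta_0}$, the sum being over the coordinates of $\psi$, and let $R_\theta=M_\theta-H_\theta$. Then $\Lambda_n(\psi)=\frac12q(H_\theta)-\frac14\|H_\theta\|^2$, and the Frobenius norms of $M_\theta$, $\widetilde M_\theta$, $H_\theta$ and $R_\theta$ are bounded. We claim that
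\begin{equation}\label{eq:R}
\|R_\theta-R_{\theta'}\|\to0,\qquad\tr(H_\theta R_\theta)\to0 .
\end{equation}

Let $d\geqslant4$. Then $|\theta-\theta_0|\to0$. The matrix $\partial_mM_\theta-\partial_mM_{\theta_0}$ lies between $\pm C|\theta-\theta_0|A$, and $\partial_aM_\theta-\partial_aM_{\theta_0}$ lies between $\pm C|\theta-\theta_0|B$. Hence $\|R_\theta\|\leqslant Ct|\theta-\theta_0|\to0$, and \eqref{eq:R} follows.

Let $d\leqslant3$. Then $R_\theta=-(a-a_0)B_\theta=[(f_{m,a}-f_{m,a_0})/f_0]$, and its partial derivatives lie between $\pm CB$. Hence $\|R_\theta-R_{\theta'}\|\leqslant C\delta_n\|B\|\to0$. Moreover, $|\tr(H_\theta R_\theta)|\leqslant C\|H_\theta\|_\op\tr B\leqslant Ct\tr B/\|A\|$, which goes to zero by Lemma \ref{lem:size} (ii).

\textbf{3)} On compact subsets of $(-1,\infty)$, we have $|\phi'(x)-x|\leqslant Cx^2$. We differentiate the trace along the segment from $M_{\theta'}$ to $M_\theta$, and then use \eqref{eq:R}:
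\[
\tr\phi(M_\theta)-\tr\phi(M_{\theta'})=\tfrac12\big(\|M_\theta\|^2-\|M_{\theta'}\|^2\big)+O(\|\Delta\|_\op)
=\tfrac12\big(\|H_\theta\|^2-\|H_{\theta'}\|^2\big)+o(1).
\]
By \eqref{eq:res}, $\|\widetilde M_\theta-\widetilde M_{\theta'}-\Delta\|\leqslant C\|\Delta\|_\op(\|\widetilde M_\theta\|+\|\widetilde M_{\theta'}\|)\to0$. With \eqref{eq:R}, the process $q(\widetilde M_\theta-\widetilde M_{\theta'}-H_\theta+H_{\theta'})$ has a variance going to zero uniformly. It is Lipschitz in $L^2$ as a function of $(u(\theta),u(\theta'))$, uniformly in $n$. By Lemma \ref{lem:chain}, it is uniformly an $o_\P(1)$. Inserting these two estimates in \eqref{eq:lr} proves (ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:mle} and \ref{th:cmle}]
In steps 1 to 3, we assume Condition-$\cE$, we work under $\P(\cdot\,|\,Y\in\cE)$, and we write $\widehat\theta=\widehat\theta_{n,c}$.

\textbf{1)} Let $\theta_1=\theta_0$ if $d\geqslant4$, and $\theta_1=(m_0,\rho_1^{-2},\tau_0)$ if $d\leqslant3$. Then $\theta_1\in\Theta$ and $u(\theta_1)$ is bounded. By Lemmas \ref{lem:g}, \ref{lem:post} and \ref{lem:lik} (i),
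\[
\cL_n(\widehat\theta)\geqslant\cL_n(\theta_1)-\Oc(1)\geqslant\cL_n(\theta_0)-\Oc(1).
\]
The upper bound in Lemma \ref{lem:lik} (i) then gives $u(\widehat\theta)=\Oc(1)$.

\textbf{2)} Let $\widetilde\psi=\psi_0+I_n^{-1}S_n$ be the maximizer of $\Lambda_n$. Under $\P$, the vector $I_n^{-1/2}S_n$ is centered with identity covariance. By Proposition \ref{prop:fisher} (ii), the rescaled coordinates of $\widetilde\psi$ are $\Oc(1)$. In particular, both $\widetilde\psi$ and $\widehat\psi$ converge to $\psi_0$.

If $d\geqslant4$, let $\widetilde\theta=\widetilde\psi$. If $d\leqslant3$, consider the interval $\{\rho\in[\rho_l,\rho_u]:\sigma_l^2\leqslant m\rho^{2\nu}\leqslant\sigma_u^2\}$. For $m$ close to $m_0$, it is nonempty by Condition-$\Theta$, and its endpoints are continuous in $m$. We complete $\widetilde\psi$ into $\widetilde\theta$ by taking the point closest to $\widehat\rho$ in the interval associated with $\widetilde m$. In both cases, $\widetilde\theta\in\Theta$ with probability going to one, $u(\widetilde\theta)=\Oc(1)$ and $|\widetilde\theta-\widehat\theta|=\oc(1)$.

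\textbf{3)} There is a deterministic sequence $\delta_n\to0$ such that $|\widetilde\theta-\widehat\theta|\leqslant\delta_n$ with probability going to one. By Lemmas \ref{lem:g}, \ref{lem:post} and \ref{lem:lik} (ii), with probability going to one,
\[
-\frac1n\leqslant\cL_{n,c}(\widehat\theta)-\cL_{n,c}(\widetilde\theta)
=\Lambda_n(\widehat\psi)-\Lambda_n(\widetilde\psi)+\oc(1)
=-\tfrac12\big|I_n^{1/2}(\widehat\psi-\widetilde\psi)\big|^2+\oc(1).
\]
Hence $I_n^{1/2}(\widehat\psi_{n,c}-\psi_0)=I_n^{-1/2}S_n+\oc(1)$. The special case $\cE=\Ck$ gives $I_n^{1/2}(\widehat\psi_n-\psi_0)=I_n^{-1/2}S_n+o_\P(1)$.

\textbf{4)} Now let $\cE$ be any Borel set of positive probability. For a fixed unit vector $w$, we have $w^\top I_n^{-1/2}S_n=\frac12q(H)$ with $H=\sum_i(I_n^{-1/2}w)_i\,\partial_iM_{\theta_0}$ and $\|H\|^2=2$. By Proposition \ref{prop:fisher}, the smallest eigenvalue of $I_n$ goes to infinity, so $\|H\|_\op\leqslant C|I_n^{-1/2}w|\to0$. Lemma \ref{lem:mix} and the Cram\'er--Wold device give $I_n^{-1/2}S_n\cv\cN(0,\Id)$. Both theorems follow.
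\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Let $D_n=\diag(I_n)^{1/2}$ and $\Gamma_n=D_n^{-1}I_nD_n^{-1}$. The matrix $\Gamma_n$ has unit diagonal, and its eigenvalues lie in $[c,3]$ by Proposition \ref{prop:fisher} (ii). Hence $v_n=(\Gamma_n^{-1})_{mm}\in[1,C]$. Along any subsequence on which the bounded matrices $D_nI_n^{-1/2}$ converge, $D_n(\widehat\psi-\psi_0)$ has the conditional limit $\cN(0,\lim\Gamma_n^{-1})$. Points (i) and (ii) then follow from Proposition \ref{prop:fisher} (i) and (iii).

Suppose that $h_n=O(n^{-1/d})$. A dyadic cube of side $2^{-k}\geqslant Cn^{-1/d}$ then contains at least $cn2^{-dk}$ points. Thus $G_k=2^{dk}$ as long as $2^{dk}\leqslant cn$ in the exact case, or $2^{dk}\leqslant cn^{d/(2s)}$ in the noisy case. In the noisy case, $c\max_kG_k\leqslant N_n\leqslant\tr A\leqslant Cn^{d/(2s)}$ gives the order of $N_n$. The order of $J_n$ follows, using $G_k\leqslant C\min(2^{dk},N_n)$ for the upper bound.

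Finally, consider the exact case with $d\geqslant5$. We have $1/v_n=1-(\tr B)^2/(n\|B\|^2)$. Here $\|B\|^2\asymp n^{1-4/d}$, while Lemma \ref{lem:scale} gives $\tr B\geqslant c\max_k4^{-k}G_k\geqslant cn^{1-2/d}$. Hence $\liminf v_n>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Take the evaluation functionals at a sequence of distinct points, and orthonormalize them for the covariance with $(m,a)=(1,a_0)$. Call the results $\zeta_1,\zeta_2,\dots$, and let $m^*(f)=\limsup_pp^{-1}\sum_{j\leqslant p}\zeta_j(f)^2$. By the law of large numbers, $m^*(Y)=m$ almost surely under $\P_\theta$. If $h$ is in the RKHS, then $\sum_j\zeta_j(h)^2<\infty$, so $m^*(f+h)=m^*(f)$. Conditional means belong to the RKHS. Hence $m^*(Y)=m$ almost surely under $\P_\theta(\cdot\,|\,y)$ too, for all $\theta$ and $y$.

Let $\cE_0=\{f:|f|\leqslant1\}$, $p_0=\P(Y\in\cE_0)\in(0,1)$ and $\cE=\cE_0\cup\{m^*>m_0\}$. Lemma \ref{lem:g} applied to $\cE_0$ gives $\inf_\Theta\P_\theta(Y\in\cE)>0$. Under $\P$, the events $\{Y\in\cE\}$ and $\{Y\in\cE_0\}$ coincide almost surely. We have $\cL_{n,c}(m)=\cL_n(m)$ for $m>m_0$, while Lemma \ref{lem:post} applied to $\cE_0$ gives $\cL_{n,c}(m_0)=\cL_n(m_0)+\ln(1/p_0)+\oc(1)$. Thus $\widehat m_{n,c}>m_0$ requires
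\[
\sup_{m\in\Theta,\ m>m_0}\cL_n(m)-\cL_n(m_0)\geqslant\ln(1/p_0)+\oc(1).
\]
By Lemma \ref{lem:lik}, the left-hand side equals $\frac12\max(I_n^{-1/2}S_n,0)^2+o_\P(1)$. By Theorem \ref{th:mle}, the upper limit in the statement is at most $1-\Phi(\sqrt{2\ln(1/p_0)})<1/2$, where $\Phi$ is the standard Gaussian distribution function.
\end{proof}

\section{Proofs for Section \ref{sec:ext}}\label{app:D}

\begin{proof}[Proof of Proposition \ref{prop:pred}]
We use the notation of the proof of Lemma \ref{lem:post}. Let $X_\theta=e_\theta(Y(x_0))/\widehat\sigma(x_0)$ and $X=X_{\theta_0}$, so that $\Var X=1$.

\textbf{1)} Write $X=\int Yd\pi_n+\lambda^\top\epsilon$, where $\pi_n$ is a finitely supported signed measure. As a functional on the RKHS of $k_{\theta_0}$ on $[0,1]^d$, $\pi_n$ has squared norm $\int|\widehat\pi_n|^2f_0\leqslant1$. Since $X$ is orthogonal to $y$, we have $|\Cov(X,Y(z))|\leqslant\sd e_{\theta_0}(Y(z))\to0$ for each $z$. The functions $k_{\theta_0}(\cdot-z)$ span a dense subspace of the RKHS, so $\pi_n$ converges weakly to zero on it. The functions $\cos(\omega^\top\cdot)$ and $\sin(\omega^\top\cdot)$ belong to the RKHS, with norms locally bounded in $\omega$. Hence $\widehat\pi_n\to0$ pointwise, and boundedly on compact sets. Splitting the integral at a large frequency gives
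\[
\gamma_n^2:=\int\frac{|\widehat\pi_n|^2f_0}{(a_0+|\omega|^2)^2}\longrightarrow0 .
\]

\textbf{2)} By \eqref{eq:ratio} and the Cauchy--Schwarz inequality, for all $V\in\mathcal V$,
\[
|\Cov_\theta(V,X)-\Cov(V,X)|\leqslant C(|\psi-\psi_0|+\gamma_n)\sd V .
\]
Let $\delta_n\to0$, and let $\theta$ range over $\{\theta\in\bar\Theta:|\psi-\psi_0|\leqslant\delta_n\}$. Taking $V=X$ gives $\Var_\theta X\to1$. Taking $V=X_\theta-X$ and using \eqref{eq:identity} gives $\sd(X_\theta-X)\to0$. Both limits are uniform, so $\Var_\theta(Y(x_0)|y)/\widehat\sigma(x_0)^2=\Var_\theta X_\theta\to1$ uniformly. By \eqref{eq:lip} and Lemma \ref{lem:chain},
\[
\sup_\theta\frac{|\mu_\theta(x_0)-\widehat Y(x_0)|}{\widehat\sigma(x_0)}=\sup_\theta|X_\theta-X|=o_\P(1).
\]
By Theorem \ref{th:cmle}, for a suitable $\delta_n$, these bounds apply to $\theta=\widehat\theta_{n,c}$ with conditional probability going to one.

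\textbf{3)} Under $\P_\theta(\cdot\,|\,y)$, the standardized version of $Y(x_0)$ is standard Gaussian. By the Cauchy--Schwarz inequality, conditioning on an event of probability $1-p\geqslant1/2$ changes its first two moments by at most $C\sqrt p$. We conclude with Lemma \ref{lem:post}, which is uniform in $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:second}]
Let $t=m^{-1/2}$. Given $y$, the process $Y$ is distributed as $\mu+Z/t$, where $\mu$ and the law of the centered Gaussian process $Z$ are free of $t$. So $b_n$ is the logarithm of the Gaussian measure of $t(\cE-\mu)$. Gaussian measures are log-concave \cite{Borell} and $\cE$ is convex, hence $b_n$ is concave in $t$. In the same way, $g$ is convex in $t$.

By Lemma \ref{lem:post} and concavity, the one-sided derivatives of $b_n$ with respect to $m$ are $\oc(1)$, uniformly near $m_0$. Those of $g$ are bounded near $m_0$. If $g$ is differentiable at $m_0$, they converge to $g'(m_0)$ as $m\to m_0$.

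Both estimators are consistent, so they are interior with probability going to one. In that case $\cL_n'(m)=n(\widehat m_n-m)/(2m^2)$, and the optimality of $\widehat m_{n,c}$ gives
\[
(g+b_n)'_+(\widehat m_{n,c})\leqslant\frac{n(\widehat m_{n,c}-\widehat m_n)}{2\widehat m_{n,c}^2}\leqslant(g+b_n)'_-(\widehat m_{n,c}).
\]
This proves the first two claims. The sets $\cE_1$ and $\cE_2$ are cones, so $g$ is constant for them. For $\cE_0$ with $-\infty<\ell_1<0<\ell_2<\infty$, the function $g$ is strictly decreasing in $t$, because the law of $Y$ has full support. By convexity, its one-sided derivatives in $t$ are negative and locally bounded away from zero. Its one-sided derivatives in $m$ are thus at least $c$ near $m_0$, which proves the last claim.
\end{proof}

\end{document}
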